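\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Om}{\Omega}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Tc}{\mathcal T}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Failure of echolocation in smooth convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how much of a Euclidean domain, and of one's position in it, is determined by the
Dirichlet spectral function at a point. E.~Wyman and Y.~Xi asked whether this function locates
the point up to symmetry. The counterexamples known so far among Euclidean domains have corners
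or slits. We show that in every dimension $n\ge5$ the answer is negative even for convex domains
with real analytic, positively curved boundary, arbitrarily close to a ball. Our domains are
given by explicit polynomial inequalities. They contain continuous families of configurations
of $2^{\lfloor n/5\rfloor}$ points that all sound the same, although no two are related by an
isometry. Brownian exit times do not distinguish these points either.

In every dimension $n\ge4$, we also construct $2^{\lfloor n/4\rfloor}$ pairwise noncongruent
analytic convex domains that sound the same when struck at their centers. These are smooth convex
counterparts of the homophonic polygons of P.~Buser, J.~Conway, P.~Doyle and K.-D.~Semmler.
Finally, we show that the sound at a point determines neither the number of boundary components
of a smooth domain nor its Dirichlet spectrum.
\end{abstract}

\maketitle

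\section{Introduction}

Let $\Om\subset\R^n$ be a bounded domain. Let $0<\lambda_1<\lambda_2\le\cdots$ be the Dirichlet
eigenvalues of $-\Delta$ on $\Om$, and let $\{\varphi_j\}$ be a corresponding orthonormal basis
of real eigenfunctions. The \emph{spectral function} and the \emph{pointwise counting function}
of $\Om$ are
\[
E_\Om(\lambda;x,x')=\sum_{\lambda_j\le\lambda}\varphi_j(x)\varphi_j(x'),
\qquad N_\Om(\lambda;x)=E_\Om(\lambda;x,x).
\]
Neither depends on the choice of basis. The function $N_\Om(\cdot\,;x)$ lists the frequencies
excited when the drum $\Om$ is struck at $x$, together with their intensities. It carries the
same information as the heat kernel at $(x,x)$ for all times. Two points $x,x'\in\Om$ are called
\emph{cospectral} if $N_\Om(\cdot\,;x)=N_\Om(\cdot\,;x')$, and \emph{similar} if an isometry of
$\Om$ maps $x$ to $x'$. Similar points are cospectral.

As a variation on the question of M.~Kac \cite{Kac}, E.~Wyman and Y.~Xi \cite{WX} asked, for
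manifolds and for domains, whether cospectral points must be similar. This is the
\emph{echolocation problem}. They proved that the answer is positive for a generic metric on a
closed manifold. The first connected counterexample, the $30$--$60$--$90$ triangle, was found
by T.~Dixon, A.~Miah, N.~Safronov, S.~Snyder, A.~Vakaryuk and E.~Wyman \cite{DMS}. Very recently,
S.~Fan, S.-L.~Kong and Y.~Xi \cite{FKX} developed a pointwise analogue of Sunada's method. They
obtained counterexamples on hyperbolic surfaces and lens spaces and, for the Neumann problem, on
the same triangle and on a slit rectangle.

In the Euclidean examples just mentioned, the hidden symmetry comes from reflections in flat
pieces of the boundary, and the boundary is singular. The same is true of the higher-dimensional
examples that one gets from them by taking products. To our knowledge, the echolocation problem
for Euclidean domains with \emph{smooth} boundary has been open in all dimensions $n\ge 2$. In
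this article we do the following:
\begin{enumerate}
\item[(i)] We answer it negatively in all dimensions $n\ge5$, within the class of analytic convex
domains. We also show that there is no bound, independent of the dimension, on the number of
mutually cospectral, pairwise nonsimilar points in such a domain.
\item[(ii)] In all dimensions $n\ge4$, we show that an analytic convex domain is not determined
by its spectral function at a point, or even on a section of codimension four.
\item[(iii)] We show that, for smooth domains, the same data determine neither the topology nor
the Dirichlet spectrum.
\end{enumerate}
We now state these results precisely and then describe the method. By an \emph{analytic ovaloid}
we mean a bounded convex domain whose boundary is real analytic and has positive principal
curvatures.

\subsection{Cospectral points}\label{intro.echo}
Our examples are built from the quartic polynomial
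\[
h(v,s)=\re\,(s+i|v|)^4=s^4-6s^2|v|^2+|v|^4,\qquad (v,s)\in\R^3\times\R.
\]

\begin{thm}\label{thm.echo}
Let $n\ge5$, and write $x=(v,s,y)\in\R^3\times\R\times\R^{n-4}$. For all sufficiently small
$\epsilon>0$, the domain
\[
\Om=\{x\in\R^n:\ |x|<2,\ \ |x|^2+\epsilon\,y_1h(v,s)<1\}
\]
is an analytic ovaloid. Whenever $|y|<1$ and $y_1\ne0$, the points
\[
(0,0,y_1,y_2,\dots,y_{n-4})\quad\text{and}\quad(0,0,-y_1,y_2,\dots,y_{n-4})
\]
of $\Om$ are cospectral but not similar.
\end{thm}

As $\epsilon\to0$, these domains converge smoothly to the unit ball. In the ball itself
echolocation holds, since the first eigenfunction is a strictly decreasing function of the
distance to the center.

One may also try to locate a point from the law of the time at which Brownian motion started
there leaves $\Om$. Location problems of this kind were studied by Kratz and Langford; see
\cite[\S1]{FKX}. If the motion has generator $\Delta$, then the probability that it has not left
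$\Om$ by time $t>0$ is
\[
S_\Om(t;x)=\sum_j e^{-\lambda_jt}\varphi_j(x)\int_\Om\varphi_j .
\]
This additional information does not help.

\begin{thm}\label{thm.many}
Let $k\ge1$ and $n\ge5k$. There are analytic ovaloids $\Om\subset\R^n$, arbitrarily
$C^\infty$-close to the unit ball, that contain $2^k$ pairwise nonsimilar points $x$ all having
the same function $N_\Om(\cdot\,;x)$ and the same function $S_\Om(\cdot\,;x)$.
\end{thm}

In fact, almost every point of an $(n-4k)$-dimensional section of $\Om$ belongs to such a
configuration. See Proposition~\ref{prop.echo}.

\subsection{Hearing the domain from a point}\label{intro.homo}
C.~Gordon, D.~Webb and S.~Wolpert \cite{GWW} showed that the spectrum does not determine a plane
domain. Convex examples in dimensions $n\ge4$ are due to C.~Gordon and D.~Webb \cite{GW},
building on work of H.~Urakawa \cite{Ur}. P.~Buser, J.~Conway, P.~Doyle and K.-D.~Semmler
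\cite{BCDS} found isospectral polygons that are moreover \emph{homophonic}: they have the same
pointwise counting function at a distinguished point of each. None of these domains has smooth
boundary. In the positive direction, X.~Wang, E.~Wyman and Y.~Xi \cite{WWX} proved that the
pointwise counting functions at \emph{all} points determine a Riemannian metric with simple
spectrum. Our next result shows that smoothness and convexity do not make one point enough. Nor
does it suffice to place sources and receivers along an entire section of codimension four.

\begin{thm}\label{thm.homo}
Let $k\ge1$ and $n\ge4k$. There are a linear subspace $L\subset\R^n$ of codimension $4k$ and
$2^k$ pairwise noncongruent analytic ovaloids, symmetric about the origin and arbitrarily
$C^\infty$-close to the unit ball, with the following property. Each of them meets $L$ in the
open unit ball of $L$, and for $x,x'$ in this ball the functions $E_\Om(\cdot\,;x,x')$ and
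$S_\Om(\cdot\,;x)$ are the same for all of them.
\end{thm}

Without convexity, the domains can differ more substantially.

\begin{thm}\label{thm.top}
For every $n\ge4$ there are bounded domains $\Om,\Om'\subset\R^n$ with real analytic boundary,
both containing the origin, such that $N_\Om(\cdot\,;0)=N_{\Om'}(\cdot\,;0)$, while $\Om$ has
four boundary components and $\Om'$ has three. For $n=4$ they can be chosen to have different
Dirichlet spectra.
\end{thm}

\subsection{The method and its limits}\label{intro.method}
We combine two known devices. The first is the transplantation of M.~Levitin, L.~Parnovski and
I.~Polterovich \cite{LPP} between mixed Dirichlet--Neumann problems on two different quarters of
a plane domain with the symmetry of a square. R.~Band, O.~Parzanchevski and G.~Ben-Shach
\cite{BPB} later explained it in terms of representations of the dihedral group. The second is
the classical substitution $u\mapsto|v|u$, which turns radial functions on $\R^3$ into odd
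functions on a line. It has recently been applied to bodies of revolution in $\R^4$ by J.~Guo
\cite{Guo}, in connection with Schiffer's conjecture.

The point of combining them is that both straight sides of the quarter domain can then be
removed from the boundary. The Neumann side becomes a mirror, and the Dirichlet side becomes an
axis of revolution. The transplantation survives on the invariant functions, and these are the
only ones that can be heard at the former corner, which is now an interior point. At the level
of volumes, the resulting identity is the $2\times2$ case of a decomposition of the singular
values of the Gaussian unitary ensemble; see A.~Edelman and M.~La~Croix \cite{EL}.

Our results concern the Dirichlet condition only (see Remark~\ref{rem.neumann}). We do not decide
the echolocation problem for smooth domains in dimensions two, three and four. We also do not
claim that the domains of Theorem~\ref{thm.homo} are isospectral, so Kac's original question for
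smooth domains is not settled here.

In \S\ref{sec.rev} we set up bodies of revolution and identify their invariant eigenfunctions.
The transplantation is constructed in \S\ref{sec.trans}. Theorems~\ref{thm.echo},
\ref{thm.many} and \ref{thm.homo} are proved in \S\ref{sec.convex}, and Theorem~\ref{thm.top} in
\S\ref{sec.top}.

\section{Background on bodies of revolution}\label{sec.rev}

All functions are real valued. The Dirichlet Laplacian of a bounded open set is the operator
associated with the form $\int|\nabla u|^2$ on $H^1_0$, the closure of $C_c^\infty$ in $H^1$.
Its eigenfunctions are smooth in the interior.

\subsection{Definitions and notation}
Fix integers $k\ge1$ and $m\ge0$, and let $n=4k+m$. We write the points of $\R^n$ as
\[
x=(v_1,s_1,\dots,v_k,s_k,y),\qquad v_j\in\R^3,\quad s_j\in\R,\quad y\in\R^m.
\]
The group $G=(O(3)\times O(1))^k$ acts on $\R^n$, its $j$th factor acting on $(v_j,s_j)$. Its
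fixed point set is the subspace $L\cong\R^m$ on which all $v_j$ and $s_j$ vanish. We denote the
points of $L$ by $(0,y)$.

We write the points of $\C^k\times\R^m$ as $z=(\zeta,y)$, with $\zeta_j=s_j+ir_j$, and define
\[
P:\R^n\to\C^k\times\R^m,\qquad P(x)=(s_1+i|v_1|,\dots,s_k+i|v_k|,y).
\]
Note that $|P(x)|=|x|$. Let $c_j$ and $\tau_j$ be the isometries of $\C^k\times\R^m$ given by
\[
c_j:\ \zeta_j\mapsto\overline{\zeta_j},\qquad \tau_j:\ \zeta_j\mapsto e^{i\pi/4}\zeta_j,
\]
all other coordinates being fixed. They satisfy $\tau_jc_j=c_j\tau_j^{-1}$, and maps with
different indices commute. Let $W$ be the group generated by all the $c_j$ and $\tau_j^2$. It is
a product of $k$ dihedral groups of order eight. Each $\tau_j$ normalizes $W$ but does not belong
to it.

\begin{defn}\label{def.profile}
A \emph{profile} is a bounded $W$-invariant open set $D\subset\C^k\times\R^m$. The associated
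\emph{body of revolution} is the bounded $G$-invariant open set
\[
\Om(D)=P^{-1}(D)\subset\R^n .
\]
We denote by $\Hc(D)$ the space of $f\in L^2(D)$ such that
\begin{equation}\label{eq.parity}
f\circ c_j=-f\quad\text{and}\quad f\circ\tau_j^4=-f\qquad\text{for } j=1,\dots,k.
\end{equation}
Equivalently, $f$ is odd in each $r_j$ and even in each $s_j$.
\end{defn}

The orthogonal projections onto $\Hc(D)$ and onto the space $L^2(\Om(D))^G$ of invariant
functions are given by averaging over a compact group of isometries, with signs in the first
case. They therefore commute with the Dirichlet Laplacians, preserve $C_c^\infty$, and are
bounded on $H^1_0$. Thus the Dirichlet Laplacian restricts to each of these two spaces, and in
each of them the compactly supported smooth functions are dense in the form domain. We will
use the following consequence twice.

\begin{remark}\label{rem.core}
Suppose that a unitary map between two spaces of the above kinds restricts to a bijection
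between their compactly supported smooth functions, and commutes with $\Delta$ on these
functions. Since $\int|\nabla u|^2=-\int u\Delta u$ for such functions, the map preserves the
Dirichlet forms on dense subspaces of the form domains. Hence it intertwines the Dirichlet
Laplacians.
\end{remark}

\subsection{Invariant eigenfunctions}
We first observe that only invariant eigenfunctions matter on $L$.

\begin{lemma}\label{lem.fixed}
Let $\Om=\Om(D)$, and let $\{\psi_l\}$ be an orthonormal basis of $L^2(\Om)^G$ consisting of
Dirichlet eigenfunctions, with eigenvalues $\mu_l$. For $x,x'\in\Om\cap L$,
\[
E_\Om(\lambda;x,x')=\sum_{\mu_l\le\lambda}\psi_l(x)\psi_l(x'),\qquad
S_\Om(t;x)=\sum_le^{-\mu_lt}\psi_l(x)\int_\Om\psi_l .
\]
\end{lemma}

\begin{proof}
Complete $\{\psi_l\}$ to an orthonormal basis of eigenfunctions of $L^2(\Om)$. Each added
function $\varphi$ is orthogonal to $L^2(\Om)^G$, so its average over $G$ is zero. At a fixed
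point $x$ of $G$ this average equals $\varphi(x)$. Thus $\varphi$ vanishes on $\Om\cap L$.
\end{proof}

Put $\rho=r_1\cdots r_k$ and $\partial_r=\partial_{r_1}\cdots\partial_{r_k}$. Observe that
$\rho\in\Hc(D)$ for every profile $D$.

\begin{lemma}\label{lem.U}
For every profile $D$, the formula
\[
Uf=(2\pi)^{-k/2}\,(f/\rho)\circ P
\]
defines a unitary map $U:\Hc(D)\to L^2(\Om(D))^G$ that intertwines the Dirichlet Laplacians. If
$f\in\Hc(D)$ is an eigenfunction and $(0,y)\in D$, then
\begin{equation}\label{eq.value}
(Uf)(0,y)=(2\pi)^{-k/2}\,\partial_rf(0,y).
\end{equation}
\end{lemma}

\begin{proof}
Let $D^+$ be the part of $D$ on which all $r_j$ are positive. Using polar coordinates in each
$v_j$, we have
\[
\int_{\Om(D)}(Uf)^2=(2\pi)^{-k}(4\pi)^k\int_{D^+}\frac{f^2}{\rho^2}\,\rho^2
=2^k\int_{D^+}f^2=\int_Df^2 .
\]
So $U$ is an isometry.

Let $f\in\Hc(D)\cap C_c^\infty(D)$, extended by zero. Since $f$ is odd in each $r_j$, the
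quotient $g=f/\rho$ extends to a smooth function, namely
\begin{equation}\label{eq.quot}
g(s,r,y)=\int_{[0,1]^k}(\partial_rf)(s,t_1r_1,\dots,t_kr_k,y)\,dt_1\cdots dt_k .
\end{equation}
The function $g$ has the same support as $f$ and is even in each $r_j$ and each $s_j$. By
Whitney's theorem \cite{Wh}, a smooth function that is even in each $r_j$ is a smooth function of
$r_1^2,\dots,r_k^2$ and the remaining variables. Hence $Uf\in C_c^\infty(\Om(D))^G$.

Conversely, let $u\in C_c^\infty(\Om(D))^G$ and choose a unit vector $e\in\R^3$. Then
\[
f=(2\pi)^{k/2}\rho\cdot u(r_1e,s_1,\dots,r_ke,s_k,y)
\]
belongs to $\Hc(D)\cap C_c^\infty(D)$, and $Uf=u$. Thus $U$ is a bijection between the compactly
supported smooth functions of the two spaces. In particular its range is dense, so $U$ is
unitary.

On functions of $r=|v|$, the Laplacian of $\R^3$ is $g\mapsto r^{-1}(rg)''$. Applying this in
each $v_j$ gives $\Delta Uf=U\Delta f$ for $f\in\Hc(D)\cap C_c^\infty(D)$. By
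Remark~\ref{rem.core}, $U$ intertwines the Dirichlet Laplacians.

Finally, an eigenfunction $f$ is smooth in $D$, so \eqref{eq.quot} holds near $(0,y)$. Evaluating
it at $(0,y)$ gives \eqref{eq.value}.
\end{proof}

\section{A transplantation for invariant functions}\label{sec.trans}

If $D$ is a profile, then so is $\tau_jD$, because $\tau_j$ normalizes $W$. The two profiles are
congruent, but in general their bodies of revolution are not. Since $\tau_j$ fixes each point
$(0,y)$, the two bodies have the same intersection with $L$.

\begin{thm}\label{thm.trans}
Let $D$ be a profile and let $1\le j\le k$. There is a unitary map
\[
\Tc:L^2(\Om(D))^G\to L^2(\Om(\tau_jD))^G
\]
such that
\begin{enumerate}
\item[(a)] $\Tc$ intertwines the Dirichlet Laplacians;
\item[(b)] $\Tc1=1$;
\item[(c)] $\Tc\psi=\psi$ on $\Om(D)\cap L$ for every invariant Dirichlet eigenfunction $\psi$.
\end{enumerate}
\end{thm}

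\begin{proof}
Write $\tau=\tau_j$, $c=c_j$ and $D'=\tau D$. Since $\tau^2D=D$, both $\tau$ and $\tau^{-1}$ map
$D'$ onto $D$ and $D$ onto $D'$.

\medskip
\noindent{\bf Step 1.} We first transplant between the profiles, as in \cite{LPP}. For
$f\in\Hc(D)$, define a function on $D'$ by
\[
Tf=\frac1{\sqrt2}\,\bigl(f\circ\tau+f\circ\tau^{-1}\bigr).
\]
From $\tau^{\pm1}c=c\,\tau^{\mp1}$ we get $(Tf)\circ c=-Tf$. The other maps that occur in
\eqref{eq.parity} commute with $\tau$. Hence $Tf\in\Hc(D')$.

The same formula defines a map $T':\Hc(D')\to\Hc(D)$, and a change of variables shows that $T'$
is the adjoint of $T$. Since $f\circ\tau^4=-f$, we have $f\circ\tau^2=-f\circ\tau^{-2}$, and so
\[
T'Tf=\tfrac12\bigl(f\circ\tau^2+2f+f\circ\tau^{-2}\bigr)=f.
\]
In the same way $TT'$ is the identity. Thus $T$ is unitary. Both $T$ and $T'$ preserve
smoothness and compactness of support, and they commute with $\Delta$. By Remark~\ref{rem.core},
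$T$ intertwines the Dirichlet Laplacians.

\medskip
\noindent{\bf Step 2.} We next use the identity $e^{i\pi/4}+e^{-i\pi/4}=\sqrt2$ in two ways.
First, $\rho$ is real linear in $\zeta_j$, and therefore
\begin{equation}\label{eq.rho}
T\rho=\rho .
\end{equation}
Second, let $f\in\Hc(D)$ be smooth and let $(0,y)\in D$. For $a\in\C$, let $\ell(a)$ be the value
at $(0,y)$ of the derivative of $\bigl(\prod_{l\ne j}\partial_{r_l}\bigr)f$ in the direction $a$
of the $\zeta_j$-plane. The function $\ell$ is real linear, and $\ell(i)=\partial_rf(0,y)$. Since
$\tau$ fixes $(0,y)$ and acts only on $\zeta_j$, the chain rule gives
\begin{equation}\label{eq.deriv}
\partial_r(Tf)(0,y)=\frac{\ell(e^{i\pi/4}i)+\ell(e^{-i\pi/4}i)}{\sqrt2}=\ell(i)=\partial_rf(0,y).
\end{equation}

\medskip
\noindent{\bf Step 3.} Let $U$ and $U'$ be the maps of Lemma~\ref{lem.U} for $D$ and $D'$, and
set $\Tc=U'TU^{-1}$. This map is unitary and satisfies (a). Both $U$ and $U'$ send $\rho$ to the
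constant $(2\pi)^{-k/2}$, so (b) follows from \eqref{eq.rho}. Statement (c) follows from
\eqref{eq.value} and \eqref{eq.deriv}.
\end{proof}

For $J\subset\{1,\dots,k\}$, put $\tau_J=\prod_{j\in J}\tau_j$.

\begin{cor}\label{cor.trans}
Let $D$ be a profile, and put $\Om=\Om(D)$ and $\Om'=\Om(\tau_JD)$. Then $\Om\cap L=\Om'\cap L$,
and for all $x,x'$ in this set,
\[
E_\Om(\cdot\,;x,x')=E_{\Om'}(\cdot\,;x,x'),\qquad S_\Om(\cdot\,;x)=S_{\Om'}(\cdot\,;x).
\]
\end{cor}

\begin{proof}
By induction it suffices to treat $J=\{j\}$. The map $\Tc$ carries an orthonormal basis
$\{\psi_l\}$ of invariant eigenfunctions of $\Om$ to such a basis for $\Om'$. It preserves the
eigenvalues and the values on $L$. It also preserves integrals, since
\[
\int_{\Om'}\Tc\psi_l=\langle\Tc\psi_l,\Tc1\rangle=\langle\psi_l,1\rangle=\int_\Om\psi_l .
\]
Now apply Lemma~\ref{lem.fixed} to both domains.
\end{proof}

\begin{remark}\label{rem.neumann}
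The argument does not apply to the Neumann problem. For $k=1$, the Neumann condition for $Uf$
reads $\partial_\nu f=(\nu_r/r)f$ on $\partial D$, where $\nu_r$ is the $r$-component of the unit
normal. The coefficient $\nu_r/r$ is in general not $W$-invariant, and $T$ does not respect this
condition.
\end{remark}

\section{Convex examples}\label{sec.convex}

\subsection{Two lemmas}
For a homogeneous polynomial $F$ on $\R^n$ of degree at least three, put
\[
\Om_\epsilon[F]=\{x\in\R^n:\ |x|<2,\ \ |x|^2+\epsilon F(x)<1\}.
\]

\begin{lemma}\label{lem.convex}
For all sufficiently small $\epsilon>0$, the set $\Om_\epsilon[F]$ is an analytic ovaloid
containing the origin, and $|x|^2+\epsilon F(x)=1$ on its boundary. As $\epsilon\to0$, the
boundary converges to the unit sphere in the $C^\infty$ topology.
\end{lemma}

\begin{proof}
For small $\epsilon$, the function $\Phi=|x|^2+\epsilon F$ has positive definite Hessian on
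$\{|x|\le2\}$ and exceeds $1$ on $\{|x|=2\}$. Its only critical point in this ball is the origin,
where $\Phi=0$. Hence $\Om_\epsilon[F]$ is convex, and its boundary is a regular level set of
$\Phi$. The second fundamental form of this level set is the restriction of
$\operatorname{Hess}\Phi/|\nabla\Phi|$, so it is positive definite. The last assertion follows
from the implicit function theorem.
\end{proof}

For $\eta\in\R^k$, define a quartic polynomial on $\R^n$ by
\[
H_\eta(x)=\sum_{j=1}^k\eta_j\,h(v_j,s_j).
\]
The next lemma shows that the signs of the $\eta_j$ cannot be changed by a rigid motion.

\begin{lemma}\label{lem.quartic}
If $H_{\eta'}\circ A=H_\eta$ for some $A\in O(n)$, then $\eta'$ is obtained from $\eta$ by a
permutation of the coordinates.
\end{lemma}

\begin{proof}
In $\R^3$ we have $\Delta|v|^2=6$ and $\Delta|v|^4=20|v|^2$. Therefore
\[
\Delta h=(12s^2-12|v|^2)+(-36s^2+20|v|^2)=8|v|^2-24s^2 .
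\]
Thus $\Delta H_\eta$ is a quadratic form. Each nonzero $\eta_j$ contributes the eigenvalue
$8\eta_j$ three times and the eigenvalue $-24\eta_j$ once, and all other eigenvalues vanish.

This list of eigenvalues determines $\eta$ up to order. Indeed, unless all of them vanish, any
eigenvalue of largest modulus equals $-24\eta_j$ for some $j$. We delete it together with three
copies of $8\eta_j$, and repeat. Since $\Delta$ commutes with $A$, the forms $\Delta H_\eta$ and
$\Delta H_{\eta'}$ have the same eigenvalues, and the lemma follows.
\end{proof}

In what follows, $R_J$ denotes the map that changes the signs of those coordinates of a vector
whose indices belong to $J\subset\{1,\dots,k\}$. The relevance of $h$ to \S\ref{sec.trans} is
that $h(v_j,s_j)=(\re\zeta_j^4)\circ P$, where $\re\zeta_j^4$ is $W$-invariant and changes sign
under $\tau_j$.

\subsection{Homophonic ovaloids}

\begin{proof}[Proof of Theorem~\ref{thm.homo}]
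Let $m=n-4k$ and $\eta=(1,2,\dots,k)$. For $J\subset\{1,\dots,k\}$, put
\[
\Om_J=\Om_\epsilon[H_{R_J\eta}].
\]
By Lemma~\ref{lem.convex}, for small $\epsilon>0$ these $2^k$ domains are analytic ovaloids close
to the unit ball. They are symmetric about the origin, and they meet $L$ in its unit ball. The set
\[
D=\Bigl\{z\in\C^k\times\R^m:\ |z|<2,\ \ |z|^2+\epsilon\sum_{j=1}^k\eta_j\re\zeta_j^4<1\Bigr\}
\]
is a profile, and $\Om_J=\Om(\tau_JD)$. Corollary~\ref{cor.trans} now gives the asserted
equalities of the functions $E$ and $S$.

Suppose that a rigid motion $A$ maps $\Om_J$ onto $\Om_{J'}$. A bounded set has at most one center
of symmetry, so $A\in O(n)$. For $x\in\partial\Om_J$ we then have
\[
\epsilon H_{R_J\eta}(x)=1-|x|^2=1-|Ax|^2=\epsilon H_{R_{J'}\eta}(Ax).
\]
Every ray from the origin meets $\partial\Om_J$, so $H_{R_{J'}\eta}\circ A=H_{R_J\eta}$ by
homogeneity. The numbers $\eta_j$ are positive and distinct, so Lemma~\ref{lem.quartic} gives
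$J=J'$.
\end{proof}

\begin{remark}
For $k=1$ the difference between the two ovaloids is easy to see. In $\Om_\epsilon[h]$, the
boundary points nearest to the center lie in the directions where $h$ is largest on the unit
sphere. These directions are given by $y=0$ and $\arg(s+i|v|)\in\{0,\pi/2,\pi\}$, so they consist
of a $2$-sphere and two isolated points. In $\Om_\epsilon[-h]$ they are given by $y=0$ and
$\arg(s+i|v|)\in\{\pi/4,3\pi/4\}$, so they consist of two $2$-spheres. Thus a listener cannot even
tell how many components make up the set from which the first echo returns.
\end{remark}

\subsection{Cospectral points}
We now assemble the preceding examples into a single domain, by letting the coefficients
$\eta_j$ be coordinates on $L$. Assume that $m\ge k$, and put
\[
F(x)=\sum_{j=1}^ky_j\,h(v_j,s_j).
\]

\begin{prop}\label{prop.echo}
Let $\Om=\Om_\epsilon[F]$, with $\epsilon>0$ as in Lemma~\ref{lem.convex}, and let $y,y'$ belong
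to the open unit ball of $\R^m$.
\begin{enumerate}
\item[(a)] For every $J\subset\{1,\dots,k\}$,
\begin{align*}
E_\Om\bigl(\cdot\,;(0,y),(0,y')\bigr)&=E_\Om\bigl(\cdot\,;(0,R_Jy),(0,R_Jy')\bigr),\\
S_\Om\bigl(\cdot\,;(0,y)\bigr)&=S_\Om\bigl(\cdot\,;(0,R_Jy)\bigr).
\end{align*}
\item[(b)] If $(0,y)$ and $(0,y')$ are similar, then $(y_1',\dots,y_k')$ is a permutation of
$(y_1,\dots,y_k)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) We have $\Om=\Om(D)$ for the profile
\[
D=\Bigl\{z\in\C^k\times\R^m:\ |z|<2,\ \ |z|^2+\epsilon\sum_{j=1}^ky_j\re\zeta_j^4<1\Bigr\}.
\]
The map $\tau_j$ and the reflection $y_j\mapsto-y_j$ have the same effect on the defining
inequality. Hence $\Om(\tau_JD)$ is the image of $\Om$ under the involutive isometry of $\R^n$
that acts by $R_J$ on $y$ and fixes the other coordinates. By Corollary~\ref{cor.trans} and the
invariance of the spectral function under isometries,
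\[
E_\Om\bigl(\cdot\,;(0,y),(0,y')\bigr)=E_{\Om(\tau_JD)}\bigl(\cdot\,;(0,y),(0,y')\bigr)
=E_\Om\bigl(\cdot\,;(0,R_Jy),(0,R_Jy')\bigr).
\]
The same argument applies to $S$.

(b) Every isometry of $\Om$ is the restriction of a rigid motion $x\mapsto Ax+b$ with
$A\in O(n)$. We claim that $b=0$ and $F\circ A=F$.

The polynomials $Q(x)=|x|^2+\epsilon F(x)-1$ and $\widetilde Q(x)=Q(Ax+b)$ both vanish on
$\partial\Om$. As a polynomial in $y_1$, $Q$ is monic of degree two. Division with remainder
gives
\[
\widetilde Q=BQ+\alpha y_1+\beta,
\]
where $B$, $\alpha$ and $\beta$ are polynomials, and $\alpha$ and $\beta$ do not involve $y_1$.
Every line parallel to the $y_1$-axis that meets $\Om$ contains two distinct points of
$\partial\Om$, and $\alpha y_1+\beta$ vanishes at both. Hence $\alpha$ and $\beta$ vanish on a
nonempty open set, and so they vanish identically. Since $Q$ and $\widetilde Q$ both have degree
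five, $B$ is a constant. Thus
\begin{equation}\label{eq.Q}
|Ax+b|^2+\epsilon F(Ax+b)-1=B\bigl(|x|^2+\epsilon F(x)-1\bigr).
\end{equation}
The terms of degree four in \eqref{eq.Q} show that the directional derivative $\partial_bF$
vanishes identically. It follows that $F(Ax+b)=F(Ax)$, which is homogeneous of degree five. The
terms of degrees two, one and five now give $B=1$, $b=0$ and $F\circ A=F$, respectively. This
proves the claim.

Suppose that $A$ maps $p=(0,y)$ to $p'=(0,y')$. Differentiating $F\circ A=F$ in the direction $p$
gives $(\partial_{p'}F)\circ A=\partial_pF$. But $\partial_pF=H_{(y_1,\dots,y_k)}$, and similarly
for $p'$. So (b) follows from Lemma~\ref{lem.quartic}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm.echo} and \ref{thm.many}]
Let $n\ge5k$, so that $m=n-4k\ge k$, and let $\Om$ be as in Proposition~\ref{prop.echo}. By
Lemma~\ref{lem.convex}, it is an analytic ovaloid, as close to the unit ball as we wish. Take any
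$y\in\R^m$ with $|y|<1$ for which $|y_1|,\dots,|y_k|$ are nonzero and distinct. By
Proposition~\ref{prop.echo}(a), the $2^k$ points $(0,R_Jy)$ have the same functions $N_\Om$ and
$S_\Om$. By Proposition~\ref{prop.echo}(b), no two of them are similar. This proves
Theorem~\ref{thm.many}, and the case $k=1$ is Theorem~\ref{thm.echo}.
\end{proof}

\section{Examples with different topology and different spectra}\label{sec.top}

In this section $k=1$, and we write $\tau=\tau_1$ and $\zeta=s+ir$.

\begin{ex}\label{ex.cavities}
Let $n\ge4$ and $0<\delta\le\frac1{10}$. Let $D$ be the open unit ball of $\C\times\R^{n-4}$ with
the four closed balls of radius $\delta$ centered at $(\pm\frac12,0)$ and $(\pm\frac i2,0)$
removed. This is a profile. Put $\Om=\Om(D)$ and $\Om'=\Om(\tau D)$.

The domain $\Om$ is the unit ball of $\R^n$ with three cavities. Two of them are balls of radius
$\delta$, and the third is the closed $\delta$-neighborhood of the $2$-sphere
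$\{|v|=\frac12,\ s=0,\ y=0\}$. The domain $\Om'$ is the unit ball with two cavities, namely the
closed $\delta$-neighborhoods of the $2$-spheres $\{|v|=\frac{\sqrt2}4,\ s=\pm\frac{\sqrt2}4,\
y=0\}$. All these $2$-spheres have codimension at least two. Hence both domains are connected,
and each of the tubes has connected boundary $S^2\times S^{n-3}$. So $\partial\Om$ has four
components and $\partial\Om'$ has three, all of them real analytic. By
Corollary~\ref{cor.trans}, $N_\Om(\cdot\,;0)=N_{\Om'}(\cdot\,;0)$.
\end{ex}

The following proposition completes the proof of Theorem~\ref{thm.top}. It also shows that the
transplantation of \S\ref{sec.trans} cannot in general be extended to all eigenfunctions.

\begin{prop}
For $n=4$ and all sufficiently small $\delta$, the domains of Example~\ref{ex.cavities} have
different Dirichlet spectra.
\end{prop}

\begin{proof}
We use the following case of a formula of T.~Branson and P.~Gilkey \cite{BG}. For a smooth bounded
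domain $\Om\subset\R^4$, the constant term in the expansion of $\sum_je^{-\lambda_jt}$ as $t\to0$
is
\begin{equation}\label{eq.BG}
\frac1{360(4\pi)^2}\int_{\partial\Om}\Bigl(\tfrac{40}{21}(\tr K)^3-\tfrac{88}7\tr K\,\tr(K^2)
+\tfrac{320}{21}\tr(K^3)\Bigr),
\end{equation}
where $K$ is the shape operator, normalized to be the identity for the unit ball.

Let $\nu$ be the outward unit normal of the plane curve $\partial D$, let $\kappa$ be its
curvature, and let $d\ell$ denote arclength. For $a\in\C=\R^2$, put
$r_a=\langle\zeta,a\rangle$ and $\nu_a=\langle\nu,a\rangle$. Up to congruence, each of the two
domains is obtained by revolving $D$ about the line $r_a=0$, with $a=i$ for $\Om$ and
$a=e^{i\pi/4}$ for $\Om'$. The principal curvatures of the boundary are $\kappa,\mu,\mu$, where
$\mu=\nu_a/r_a$. Its area element is $4\pi r_a^2\,d\ell$ on the half of $\partial D$ where
$r_a>0$. So the integral in \eqref{eq.BG} equals
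\[
2\pi\int_{\partial D}p(\kappa,\mu)\,r_a^2\,d\ell,
\]
where $p$ is a cubic form whose $\mu^3$-coefficient is
\[
8\cdot\tfrac{40}{21}-4\cdot\tfrac{88}7+2\cdot\tfrac{320}{21}=-\tfrac{32}7\ne0 .
\]

For $l\le2$, the monomial $\kappa^{3-l}\mu^l$ contributes a multiple of
$\int_{\partial D}\kappa^{3-l}\nu_a^l\,r_a^{2-l}\,d\ell$. This is a quadratic form in $a$. It is
invariant under rotation through $\pi/2$, because $D$ is. Hence it is a multiple of $|a|^2$ and
has the same value for both domains. It remains to compare the values of
\[
I(a)=\int_{\partial D}\frac{\nu_a^3}{r_a}\,d\ell .
\]
The outer circle contributes $\int_0^{2\pi}\sin^2\theta\,d\theta=\pi$. An inner circle centered on
the line $r_a=0$ contributes $-\pi$. For both values of $a$, every other inner circle lies in
$\{|r_a|\ge\frac14\}$ and contributes $O(\delta)$. Two of the inner circles are centered on the
line when $a=i$, and none is when $a=e^{i\pi/4}$. Therefore
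\[
I(i)=-\pi+O(\delta),\qquad I(e^{i\pi/4})=\pi+O(\delta).
\]
For small $\delta$, the spectral invariant \eqref{eq.BG} thus takes different values on $\Om$ and
$\Om'$.
\end{proof}

\end{document}
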